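\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bra}{\langle\nabla\rangle}

\title{A short proof of almost sure local well-posedness\\
for a derivative nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Bringmann proved that the equation $-\partial_{tt}u+\Delta u=|\nabla u|^2$ on
$\R^{1+3}$ has local solutions for Wiener-randomized data in $H^s\times H^{s-1}$
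when $s\geq 1.984$, which is below the deterministic threshold $s=2$. We give a
short proof of this theorem that works for every $s>15/8$. The randomized data lie
almost surely in a Banach space, built from frequency cubes of side $\sqrt N$ at
distance $N$ from the origin, in which the equation is solved by ordinary Picard
iteration. Probability enters only through a linear estimate for the initial data.
The remaining tools are the classical Strichartz estimate and one paraproduct.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:nlw}
\begin{cases}
-\partial_{tt}u+\Delta u=|\nabla u|^2, \qquad (t,x)\in\R^{1+3},\\
u|_{t=0}=f_0,\quad \partial_t u|_{t=0}=f_1,
\end{cases}
\end{equation}
with $f=(f_0,f_1)\in H^s(\R^3)\times H^{s-1}(\R^3)$. We write
\[
W(t)f=\cos(t|\nabla|)f_0+\frac{\sin(t|\nabla|)}{|\nabla|}f_1,
\qquad
\cI G(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}G(t')\,\mathrm{d}t'
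\]
for the free evolution and the Duhamel integral. Functions may be complex-valued.
Nothing below changes if the sign of the nonlinearity is reversed, or if
$|\nabla u|^2$ is read as $\nabla u\cdot\nabla u$.

Ponce and Sideris \cite{PS93} proved local well-posedness for $s>2$. Although the
scaling exponent is $3/2$, Lindblad's counterexamples \cite{Lindblad93,Lindblad96}
show that their result is sharp on the Sobolev scale for this class of equations.
Gr\"unrock \cite{Grunrock11} came arbitrarily close to scaling by changing to
Fourier--Lebesgue spaces.

Another way past such counterexamples, going back to Bourgain
\cite{Bourgain94,Bourgain96} and Burq--Tzvetkov \cite{BT08}, is to choose the data
at random. We use the Wiener randomization \cite{BOP15,LM14}. Fix
$\varphi\in C_c^\infty(\R^3;[0,1])$ with $\sum_{k\in\Z^3}\varphi(\xi-k)=1$, and
independent standard complex Gaussians $(g_k)_{k\in\Z^3}$ on a probability space
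$(\Omega,\mathcal F,\mathbb P)$. With $D=-i\nabla$, put
\[
h^\omega=\sum_{k\in\Z^3}g_k(\omega)\,\varphi(D-k)h,
\qquad f^\omega=(f_0^\omega,f_1^\omega).
\]
The only property of the coefficients that we need is Khintchine's inequality
\begin{equation}\label{eq:khintchine}
\Big\|\sum_k c_kg_k\Big\|_{L^r_\omega}\lesssim\sqrt r\,\Big(\sum_k|c_k|^2\Big)^{1/2},
\qquad 2\leq r<\infty.
\end{equation}
It also holds for independent, centered, uniformly sub-Gaussian coefficients. It
survives the symmetry $g_{-k}=\overline{g_k}$ that is imposed to obtain real data,
as one sees by treating the origin and two halves of the lattice separately. It
does not matter whether $f_0$ and $f_1$ are randomized with the same coefficients.

Chanillo, Czubak, Mendelson, Nahmod, and Staffilani \cite{CCMNS17} showed that, for
such equations and randomized data, each Picard iterate is almost surely bounded in
the energy space. Their bounds depend on the iterate, and they left the existence of
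a solution open. In three dimensions, Bringmann constructed solutions below the
threshold $s=2$.

\begin{thm}[Bringmann \cite{Bringmann21}]\label{thm:bringmann}
Let $s\geq1.984$, $\sigma=1.1$, and $0<T_0\ll1$. For every
$f\in H^s(\R^3)\times H^{s-1}(\R^3)$ there are a random function $u$ and a random
time $0<T(\omega)\leq T_0$ with the following properties. On
$\Omega\times[0,T_0]\times\R^3$,
\begin{equation}\label{eq:class}
u\in L^2_\omega C^0_tH^s_x\cap L^2_\omega L^2_tW^{\sigma,\infty}_x,
\qquad \partial_tu\in L^2_\omega C^0_tH^{s-1}_x,
\end{equation}
and almost surely
\begin{equation}\label{eq:duhamel}
u(t)=W(t)f^\omega-\cI\big(|\nabla u|^2\big)(t)\qquad\text{for all }t\in[0,T(\omega)].
\end{equation}
\end{thm}

Our purpose is to give a simpler proof. It also yields a wider range of exponents.

\begin{thm}[Main theorem]\label{thm:main}
Let $0<T_0\leq1$, and suppose that
\begin{equation}\label{eq:range}
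s>\frac{15}{8},\qquad 1<\sigma<\min\Big(2s-\frac{11}{4},\,\frac54\Big).
\end{equation}
For every $f\in H^s(\R^3)\times H^{s-1}(\R^3)$ there are a random function $u$ and
a random time $0<T(\omega)\leq T_0$ such that \eqref{eq:class} holds and
\eqref{eq:duhamel} holds almost surely.
\end{thm}

Since $2\cdot1.984-11/4=1.218>1.1$, this contains Theorem \ref{thm:bringmann}. We do
not claim that the exponent $15/8$ is optimal.

We now describe the argument. The obstacle, identified in \cite{Bringmann21}, is that
the Duhamel integral of a low-high interaction is no smoother than its
high-frequency input. One therefore cannot place $u-W(t)f^\omega$ in a Sobolev space
above $H^2$. Bringmann adds the data one dyadic block at a time. He evolves the
block at frequency $N$ by a linear equation whose coefficient is the previous
solution, cut off at frequency $N^\gamma$, and he shows that the remaining
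interactions are smoother. Probabilistic estimates for this adapted evolution rest
on the independence of the new block from the coefficient.

We keep his idea of splitting the low-frequency factor at a power of $N$. In place
of the adapted evolution, we use a \emph{deterministic} norm that the lower part
preserves. Cut the frequencies of size $N$ into cubes of side $\sqrt N$, with
projections $P_{N,j}$, and set
\begin{equation}\label{eq:bracket}
[h]_N=\Big(\sum_j\|P_{N,j}h\|_{L^\infty}^2\Big)^{1/2}.
\end{equation}
This quantity has four useful properties.
\begin{enumerate}
\item For random data, $[h^\omega]_N$ is typically at most
$N^{\varepsilon}\|P_Nh\|_{L^2}$.
\item The wave flow preserves it up to a constant for $|t|\leq1$, because $|\xi|$ is
affine on each cube up to a bounded error.
\item So does multiplication by a bounded function with frequencies
$\lesssim\sqrt N$, because this only couples neighboring cubes.
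\item For $\sqrt N\lesssim M\leq N$, almost orthogonality gives
\[
\|P_Mv\cdot P_Nh\|_{L^2}\lesssim\big(M/\sqrt N\big)^{3/2}\|P_Mv\|_{L^2}\,[h]_N.
\]
\end{enumerate}
If $v\in H^a$ and $[h]_N\lesssim N^{-a}$ with $a<1$, the last bound is
$O(N^{3/4-2a})$. The interactions not covered by the third property thus have
$b=2a-3/4$ derivatives in $L^2$. For $a>7/8$ we have $b>1$, which is the regularity
of $\nabla u$ in the theory of Ponce and Sideris. Their contraction argument then
goes through once $H^b$ is enlarged by the functions controlled by
\eqref{eq:bracket}.

In particular, we need no induction on frequency scales, no conditioning, no
truncation by running norms as in \cite{BD99}, and no refined Strichartz estimate as
in \cite{KT99}. Apart from \eqref{eq:khintchine} and basic Littlewood--Paley theory,
the only result that we quote is the classical Strichartz estimate
\eqref{eq:strichartz}.

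\begin{rem}[Related methods]
Our tools have well-known precedents. The cubes are those of the
$\alpha$-modulation spaces with $\alpha=1/2$ \cite{Grobner92,HW11}, and the second
property above is a known kind of multiplier bound \cite{BGOR07,ZG19}. The scale
$\sqrt N$ is familiar from the decomposition of Seeger, Sogge, and Stein
\cite{SSS91}, and Smith \cite{Smith98b} truncated rough coefficients at this scale.
The paraproduct is Bony's \cite{Bony81}, and the $L^p$ gain behind the first
property is the standard one from \cite{BOP15,LM14}.

The closest work in technique is that of Rozendaal and Schippa \cite{RS22}. Building
on the Hardy spaces for Fourier integral operators that originate in
\cite{Smith98a}, they introduce wave-invariant spaces defined by $\ell^2$ sums of
$L^p$ norms over angular sectors; see also \cite{HPRY23}. They solve the cubic wave
equation with slowly decaying data in the sum of such a space and a Sobolev space.
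What we add is that a sum space of this kind contains Wiener-randomized data and,
through the last two properties, satisfies the product estimate required by
\eqref{eq:nlw}. Other approaches to a lack of nonlinear smoothing, for different
equations, use random operators \cite{DNY24,GKO24}. We make no claim about those
problems.
\end{rem}

\section{Notation and Preliminaries}

Fix $s$ and $\sigma$ as in \eqref{eq:range}. We can then choose $a$ and $b$ with
\begin{equation}\label{eq:parameters}
a<\min(s-1,1),\qquad b=2a-\tfrac34>\sigma.
\end{equation}
For Theorem \ref{thm:bringmann}, one may take $a=0.95$ and $b=1.15$. Since $a<1$,
\begin{equation}\label{eq:consequence}
0<\sigma-1<b-1<a-\tfrac34.
\end{equation}
Implicit constants may depend on these parameters and on the fixed cutoff
functions. The letters $K,L,M,N$ denote elements of $\{1,2,4,\dots\}$. Norms of
vector-valued functions are taken componentwise.

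\subsection{Function Spaces}

Let $\phi\colon\R^3\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\leq1$ and
to $0$ for $|\xi|\geq2$. Put $P_{\leq N}=\phi(D/N)$, $P_1=P_{\leq1}$, and
$P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$. Let $\chi\geq0$ be smooth, even, and
supported in $[-1,1]^3$, with $\sum_{j\in\Z^3}\chi(\xi-j)=1$. We define
\[
P_{N,j}=\chi\big(N^{-1/2}D-j\big)P_N,\qquad j\in\Z^3.
\]
The symbol of $P_{N,j}$ is supported in $\{|\xi-\sqrt Nj|\leq2\sqrt N\}$. All these
operators have kernels that are uniformly bounded in $L^1$. Moreover,
\begin{equation}\label{eq:cubes}
P_N=\sum_jP_{N,j},\qquad
\#\{j:P_{N,j}\neq0\}\lesssim N^{3/2},\qquad
\sum_j\|P_{N,j}h\|_{L^2}^2\leq\|P_Nh\|_{L^2}^2.
\end{equation}

With $[h]_N$ as in \eqref{eq:bracket}, let $X$ and $\cB$ consist of the tempered
distributions for which
\[
\|h\|_X=\sum_NN^a[h]_N,\qquad
\|h\|_{\cB}=\sum_NN^{\sigma-1}\|P_Nh\|_{L^\infty},
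\]
respectively, is finite. The gradient of the solution will take values in
\[
Z=H^{s-1}\cap(X+H^b),\qquad
\|h\|_Z=\|h\|_{H^{s-1}}+\inf_{h=h_1+h_2}\big(\|h_1\|_X+\|h_2\|_{H^b}\big).
\]

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] We have $X\hookrightarrow\cB\hookrightarrow L^\infty$ and
$\|h\|_{W^{\sigma,\infty}}:=\|\bra^\sigma h\|_{L^\infty}
\lesssim\|h\|_{L^2}+\|\nabla h\|_{\cB}$.
\item[(ii)] The spaces $X$, $\cB$, $Z$ are complete, and complex conjugation
preserves their norms.
\item[(iii)] Let $E$ be $Z$ or $\cB$. Each $P_{\leq K}$ is bounded from $L^2$ to
$E$, and $P_{\leq K}h\to h$ in $E$ for every $h\in E$. Consequently, an $E$-valued
map that is measurable into $L^2$ is strongly measurable into $E$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:cubes} and Cauchy--Schwarz, $\|P_Nh\|_{L^\infty}\lesssim N^{3/4}[h]_N$.
Together with \eqref{eq:consequence}, this gives the embeddings. The last bound in
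(i) follows by summing Bernstein's inequalities
$\|\bra^\sigma P_1h\|_{L^\infty}\lesssim\|h\|_{L^2}$ and
$\|\bra^\sigma P_Nh\|_{L^\infty}\lesssim N^{\sigma-1}\|P_N\nabla h\|_{L^\infty}$,
$N\geq2$.

A Cauchy sequence in $X$ or $\cB$ converges in $L^\infty$, and then in the original
norm by Fatou's lemma. Sums and intersections of Banach spaces of distributions are
complete. Conjugation exchanges $P_{N,j}$ and $P_{N,-j}$. This proves (ii).

For (iii), note that $P_{\leq K}$ maps $L^2$ boundedly into $\cB$ and into every
$H^r$. Since $P_N(1-P_{\leq K})=0$ for $N<K$, we have
$\|h-P_{\leq K}h\|_X\lesssim\sum_{N\geq K}N^a[h]_N\to0$ for $h\in X$. The same
convergence holds in $\cB$ and in $H^r$, hence in $Z$. Finally, a map $F$ as in the
statement is the pointwise limit of the strongly measurable maps $P_{\leq K}F$.
\end{proof}

Part (iii) gives the measurability in $t$ and in $\omega$ of the functions used
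below. The Banach spaces $\cZ$ of initial data and $Y$ of solutions on
$[0,1]\times\R^3$ are defined by the norms
\begin{align*}
\|f\|_{\cZ}&=\|f_0\|_{L^2}+\|\nabla f_0\|_Z+\|f_1\|_Z,\\
\|u\|_Y&=\|u\|_{C^0_tH^s}+\|\partial_tu\|_{C^0_tH^{s-1}}
+\|\nabla u\|_{C^0_tZ}+\|\nabla u\|_{L^2_t\cB},
\end{align*}
where $C^0_t$ includes continuity in time. Then
$\cZ\hookrightarrow H^s\times H^{s-1}$, and Lemma \ref{lem:basic}(i) gives
\begin{equation}\label{eq:Yembedding}
\|u\|_{L^2_tW^{\sigma,\infty}}\lesssim\|u\|_Y.
\end{equation}

\subsection{Strichartz Estimates}

We use the classical estimate \cite[Corollary 1.3]{KT98}
\begin{equation}\label{eq:strichartz}
\|e^{\pm it|\nabla|}h\|_{L^q_tL^p_x(\R^{1+3})}\lesssim_p\|h\|_{\dot H^{2/q}},
\qquad 2<p,q<\infty,\quad\frac1q+\frac1p=\frac12,
\end{equation}
in the following form.

\begin{lem}\label{lem:strichartz}
We have $\|e^{\pm it|\nabla|}h\|_{L^2_t([0,1];\cB)}\lesssim\|h\|_{H^b}$.
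\end{lem}

\begin{proof}
Choose $p$ so large that $\sigma+1/p<b$. H\"older's inequality in time, Bernstein's
inequality, and \eqref{eq:strichartz} give
\[
\|P_Ne^{\pm it|\nabla|}h\|_{L^2_t([0,1];L^\infty)}
\lesssim N^{3/p+2/q}\|P_Nh\|_{L^2}=N^{1+1/p}\|P_Nh\|_{L^2}.
\]
Multiply by $N^{\sigma-1}$ and sum over $N$.
\end{proof}

\section{The linear evolution}

In this section we show that the wave flow acts on $\cZ$, and that $\cZ$ contains
the randomized data.

\begin{prop}[Linear estimates]\label{prop:linear}
For $f\in\cZ$ and $G\in L^1([0,1];Z)$,
\[
\|W(t)f\|_Y\lesssim\|f\|_{\cZ},\qquad\|\cI G\|_Y\lesssim\|G\|_{L^1_tZ}.
\]
\end{prop}

\begin{proof}
The bounds in $H^s\times H^{s-1}$ are the usual energy inequality. To estimate the
gradients, let $S(t)$ be one of the operators $\cos(t|\nabla|)$ and
$\partial_l\sin(t|\nabla|)/|\nabla|$, $1\leq l\leq3$. It suffices to prove that
\begin{equation}\label{eq:S}
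\|S(t)h\|_{C^0_t([0,1];Z)}+\|S(t)h\|_{L^2_t([0,1];\cB)}\lesssim\|h\|_Z.
\end{equation}
This covers $\nabla W(t)f$ directly. It covers $\nabla\cI G$ by Minkowski's
inequality, with continuity in time following from dominated convergence.

The main point is the bound
\begin{equation}\label{eq:cube_bound}
\|S(t)P_{N,j}h\|_{L^\infty}\lesssim\|P_{N,j}h\|_{L^\infty},\qquad0\leq t\leq1.
\end{equation}
We may assume $P_{N,j}\neq0$. Let $m_t$ be the symbol of $S(t)$, and substitute
$\xi=\sqrt N(j+\eta)$. The symbol of $P_{N,j}$ is supported in $|\eta|\leq2$, and an
affine change of the frequency variable preserves the $L^1$ norm of a kernel. Hence
\eqref{eq:cube_bound} follows if the inverse Fourier transform of
\[
\mu(\eta)=\phi(\eta/2)\,m_t\big(\sqrt N(j+\eta)\big)
\]
is uniformly bounded in $L^1$. For the finitely many pairs $(N,j)$ with
$N\leq2^{10}$ this is clear, since $m_t(\xi)$ is smooth in $(t,\xi)$. For
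$N>2^{10}$, we have $|j+\eta|\geq\sqrt N/2-6\geq\sqrt N/4$ on the ball
$|\eta|\leq4$. On this ball, the phase $\Phi(\eta)=\sqrt N|j+\eta|$ satisfies
\[
|\partial^\alpha\Phi(\eta)|\lesssim_\alpha\sqrt N\,|j+\eta|^{1-|\alpha|}
\lesssim_\alpha1,\qquad|\alpha|\geq2.
\]
Thus $\Phi=\ell+\rho$, where $\ell$ is the first-order Taylor polynomial at $0$, and
$\rho$ and each of its derivatives are uniformly bounded. Now $\mu$ is a fixed
linear combination of the two functions
\[
e^{\pm it\ell(\eta)}\cdot\Big(\phi(\eta/2)\,e^{\pm it\rho(\eta)}\,\kappa(j+\eta)\Big),
\]
where $\kappa(\xi)$ is $1$ or $\xi_l/|\xi|$. The second factor ranges over a bounded
subset of $C_c^\infty$, so its inverse Fourier transform is bounded in $L^1$. The
first factor only translates the kernel and multiplies it by a unimodular constant.
This proves \eqref{eq:cube_bound}.

It follows that $S(t)$ is uniformly bounded on $X$. It is also uniformly bounded on
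every $H^r$, and hence on $Z$. By Lemma \ref{lem:basic}(iii), $S(t)P_{\leq K}h$ is
continuous in $t$ with values in $Z$, and it converges to $S(t)h$ uniformly in $t$.
This gives the first half of \eqref{eq:S}. For the second half, write $h=h_1+h_2$.
The embedding $X\hookrightarrow\cB$ gives
$\|S(t)h_1\|_{L^2_t\cB}\lesssim\|h_1\|_X$. Lemma \ref{lem:strichartz} and the
boundedness of $\partial_l/|\nabla|$ on $H^b$ give
$\|S(t)h_2\|_{L^2_t\cB}\lesssim\|h_2\|_{H^b}$. Take the infimum over all
decompositions.
\end{proof}

The next proposition is the only probabilistic estimate in the paper.

\begin{prop}[Randomized data]\label{prop:random}
For $2\leq r<\infty$,
\[
\|f^\omega\|_{L^r_\omega\cZ}\lesssim\sqrt r\,\|f\|_{H^s\times H^{s-1}}.
\]
\end{prop}

\begin{proof}
Let $2\leq p\leq r$. We apply Minkowski's inequality, then \eqref{eq:khintchine},
then Minkowski's inequality again, and finally Bernstein's inequality on sets of
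unit size:
\begin{equation}\label{eq:Lp}
\|h^\omega\|_{L^r_\omega L^p_x}\leq\|h^\omega\|_{L^p_xL^r_\omega}
\lesssim\sqrt r\,\Big(\sum_k\|\varphi(D-k)h\|_{L^p}^2\Big)^{1/2}
\lesssim\sqrt r\,\|h\|_{L^2}.
\end{equation}
The randomization commutes with Fourier multipliers, so the case $p=2$ controls the
$H^s\times H^{s-1}$ norm of $f^\omega$. Since
$\|h\|_Z\leq\|h\|_{H^{s-1}}+\|h\|_X$, it remains to show that
$\|h^\omega\|_{L^r_\omega X}\lesssim\sqrt r\,\|h\|_{H^{s-1}}$, which we then apply to
$\nabla f_0$ and $f_1$.

Fix $p\geq2$ with $a+3/p<s-1$. By H\"older's inequality in $\omega$, we may assume
$r\geq p$. Minkowski's and Bernstein's inequalities, \eqref{eq:Lp}, and
\eqref{eq:cubes} yield
\[
\big\|[h^\omega]_N\big\|_{L^r_\omega}
\lesssim N^{3/p}\Big(\sum_j\|(P_{N,j}h)^\omega\|_{L^r_\omega L^p_x}^2\Big)^{1/2}
\lesssim\sqrt r\,N^{3/p}\|P_Nh\|_{L^2}.
\]
Multiply by $N^a$ and sum over $N$.
\end{proof}

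\section{The nonlinear evolution}

This section is deterministic. We switch off the nonlinearity at time $T$, so that
the solution is defined on the whole interval $[0,1]$.

\begin{prop}[Local well-posedness in $\cZ$]\label{prop:lwp}
There are constants $c,C>0$ with the following property. Let $R>0$ and
$0<T\leq\min(1,cR^{-2})$. Then there is a $C$-Lipschitz map $f\mapsto u$ from the
ball $\{\|f\|_{\cZ}\leq R\}$ to $Y$, sending $0$ to $0$, such that
\begin{equation}\label{eq:fixed}
u(t)=W(t)f-\cI\big(1_{[0,T]}|\nabla u|^2\big)(t)\qquad\text{for all }t\in[0,1].
\end{equation}
\end{prop}

\subsection{Bilinear Estimates}

We divide the diagonal terms of a product equally between its two halves. With
$\Lambda_N=P_{\leq N}-\frac12P_N$, set
\[
\Pi(v,h)=\sum_N\Lambda_Nv\cdot P_Nh.
\]
The terms with $N\leq K$ in $\Pi(v,h)+\Pi(h,v)$ add up to
$P_{\leq K}v\cdot P_{\leq K}h$. Hence, for $v,h\in Z\cap L^\infty$,
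\begin{equation}\label{eq:bony}
vh=\Pi(v,h)+\Pi(h,v).
\end{equation}

\begin{lem}[Paraproduct estimates]\label{lem:para}
For every $r>0$,
\begin{align}
\|\Pi(v,h)\|_{H^r}&\lesssim_r\|v\|_{L^\infty}\|h\|_{H^r},\label{eq:para_H}\\
\|\Pi(v,h)\|_{X+H^b}&\lesssim\big(\|v\|_{L^\infty}+\|v\|_{H^a}\big)\|h\|_X.
\label{eq:para_X}
\end{align}
\end{lem}

The proof is given in Section \ref{sec:bilinear}.

\begin{cor}\label{cor:product}
For $u,w\in Y$ and $0<T\leq1$,
\[
\|\nabla u\cdot\nabla w\|_{L^1_t([0,T];Z)}\lesssim T^{1/2}\|u\|_Y\|w\|_Y.
\]
\end{cor}

\begin{proof}
Let $v,h\in Z\cap L^\infty$, and write $h=h_1+h_2$ with $h_1\in X$ and
$h_2\in H^b$. We apply \eqref{eq:para_H} with $r=s-1$ to $h$, \eqref{eq:para_X} to
$h_1$, and \eqref{eq:para_H} with $r=b$ to $h_2$. Since $Z\hookrightarrow H^a$, this
gives $\|\Pi(v,h)\|_Z\lesssim(\|v\|_{L^\infty}+\|v\|_Z)\|h\|_Z$. By \eqref{eq:bony},
\[
\|vh\|_Z\lesssim\|v\|_{L^\infty}\|h\|_Z+\|v\|_Z\|h\|_{L^\infty}+\|v\|_Z\|h\|_Z.
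\]
Take $v=\partial_lu(t)$ and $h=\partial_lw(t)$, and integrate over $[0,T]$ using
$\cB\hookrightarrow L^\infty$ and Cauchy--Schwarz.
\end{proof}

\subsection{The contraction argument}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
Let $\Gamma_fu$ be the right-hand side of \eqref{eq:fixed}. Proposition
\ref{prop:linear}, Corollary \ref{cor:product}, and the invariance of $Y$ under
conjugation show that $\Gamma_f$ maps $Y$ to itself, and that there is a constant
$C_0$ with
\begin{equation}\label{eq:contraction}
\|\Gamma_fu-\Gamma_{f'}u'\|_Y\leq C_0\|f-f'\|_{\cZ}
+C_0T^{1/2}\big(\|u\|_Y+\|u'\|_Y\big)\|u-u'\|_Y.
\end{equation}
Take $c=(8C_0^2)^{-2}$. If $\|u\|_Y,\|u'\|_Y\leq2C_0R$, the last term is at most
$\frac12\|u-u'\|_Y$. The choice $f'=0$, $u'=0$ shows that $\Gamma_f$ maps the ball
of radius $2C_0R$ to itself whenever $\|f\|_{\cZ}\leq R$. The choice $f'=f$ shows
that it is a contraction there. Let $u$ be its fixed point, which is $0$ if $f=0$.
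Applying \eqref{eq:contraction} to two fixed points gives
$\|u-u'\|_Y\leq2C_0\|f-f'\|_{\cZ}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:random}, $f^\omega\in\cZ$ almost surely; we redefine
$f^\omega$ to be $0$ on the exceptional null set. By Lemma \ref{lem:basic}(iii), the
map $\omega\mapsto f^\omega\in\cZ$ is strongly measurable. Let $R(\omega)$ be the
smallest positive integer with $\|f^\omega\|_{\cZ}\leq R(\omega)$, and put
\[
T(\omega)=\min\big(T_0,\,cR(\omega)^{-2}\big)>0.
\]
Let $u\in Y$ be the solution that Proposition \ref{prop:lwp} assigns to $f^\omega$
for these values of $R$ and $T$. For $t\leq T(\omega)$, equation \eqref{eq:fixed} is
\eqref{eq:duhamel}.

On each event $\{R=n\}$, the time $T$ is constant and $u$ is a Lipschitz function of
$f^\omega$. Hence $\omega\mapsto u\in Y$ is strongly measurable. Finally,
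$\|u\|_Y\leq C\|f^\omega\|_{\cZ}$, so Proposition \ref{prop:random} gives
\[
\|u\|_{L^2_\omega Y}\lesssim\|f\|_{H^s\times H^{s-1}}.
\]
By the definition of $Y$ and \eqref{eq:Yembedding}, the restriction of $u$ to
$[0,T_0]$ satisfies \eqref{eq:class}.
\end{proof}

\begin{rem}
The argument has three further consequences.
\begin{enumerate}
\item[(i)] On $[0,T(\omega)]$, the functions $\Gamma_{f^\omega}^n0$, $n\geq1$, are
the Picard iterates of \eqref{eq:nlw}. These are therefore uniformly bounded, and
they converge geometrically to $u$. Real data give real solutions.
\item[(ii)] The solution agrees with the one in \cite{Bringmann21} on their common
interval of existence. Indeed, two solutions of \eqref{eq:duhamel} with gradients in
$L^\infty_tL^2_x\cap L^1_tL^\infty_x$ satisfy
\[
\|\nabla(u-u')(t)\|_{L^2}\leq\int_0^t
\big(\|\nabla u\|_{L^\infty}+\|\nabla u'\|_{L^\infty}\big)
\|\nabla(u-u')\|_{L^2}\,\mathrm{d}t',
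\]
so they coincide by Gronwall's inequality.
\item[(iii)] Proposition \ref{prop:random} and Chebyshev's inequality show that
$\|f^\omega\|_{\cZ}$ has Gaussian tails. Thus
$\mathbb P(T<\tau)\leq C'e^{-c'/\tau}$ for $0<\tau\leq T_0$, where $C',c'>0$ depend
on $\|f\|_{H^s\times H^{s-1}}$.
\end{enumerate}
\end{rem}

\section{Proof of the bilinear estimates}\label{sec:bilinear}

\begin{proof}[Proof of Lemma \ref{lem:para}]
Estimate \eqref{eq:para_H} is classical. The function $\Lambda_Nv\cdot P_Nh$ has
Fourier support in $|\xi|\leq4N$, and
$\|\Lambda_Nv\|_{L^\infty}\lesssim\|v\|_{L^\infty}$. Therefore
\[
L^r\|P_L\Pi(v,h)\|_{L^2}\lesssim\|v\|_{L^\infty}
\sum_{N\geq L/8}\Big(\frac LN\Big)^rN^r\|P_Nh\|_{L^2},
\]
and Young's inequality for sequences gives \eqref{eq:para_H}.

For \eqref{eq:para_X}, split $\Lambda_Nv=v_N^{\mathrm{lo}}+v_N^{\mathrm{hi}}$, where
\[
v_N^{\mathrm{lo}}=\sum_{M\leq\sqrt N/8}P_Mv,\qquad
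v_N^{\mathrm{hi}}=\sum_{\sqrt N/8<M<N}P_Mv+\tfrac12P_Nv.
\]
We will show that
\begin{align}
\|v_N^{\mathrm{lo}}\cdot P_Nh\|_X&\lesssim\|v\|_{L^\infty}\,N^a[h]_N,\label{eq:lo}\\
\|v_N^{\mathrm{hi}}\cdot P_Nh\|_{H^b}&\lesssim\|v\|_{H^a}\,N^a[h]_N.\label{eq:hi}
\end{align}
Summing these bounds over $N$ proves \eqref{eq:para_X}.

\medskip\noindent\textbf{Step 1: The low frequencies.}
If $N<64$, then $v_N^{\mathrm{lo}}=0$. Otherwise
$v_N^{\mathrm{lo}}=P_{\leq M_0}v$ for some $M_0\leq\sqrt N/8$. It thus has Fourier
support in $|\xi|\leq\sqrt N/4$, and
$\|v_N^{\mathrm{lo}}\|_{L^\infty}\lesssim\|v\|_{L^\infty}$. Write
$v_N^{\mathrm{lo}}\cdot P_Nh=\sum_jF_j$ with $F_j=v_N^{\mathrm{lo}}\cdot P_{N,j}h$.
The Fourier support of $F_j$ lies in
\[
\big\{|\xi-\sqrt Nj|\leq3\sqrt N\big\}\cap\big\{N/4\leq|\xi|\leq4N\big\}.
\]
Hence $P_{L,i}F_j=0$ unless $N/8\leq L\leq8N$ and
$|\sqrt L\,i-\sqrt Nj|\lesssim\sqrt N$. For each such $L$, the second condition
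allows $O(1)$ values of $j$ for each $i$, and $O(1)$ values of $i$ for each $j$.
Since the $P_{L,i}$ are uniformly bounded on $L^\infty$, we obtain
\[
[v_N^{\mathrm{lo}}\cdot P_Nh]_L^2\lesssim\sum_j\|F_j\|_{L^\infty}^2
\lesssim\|v\|_{L^\infty}^2[h]_N^2.
\]
Only $O(1)$ values of $L$ contribute, all comparable to $N$. This proves
\eqref{eq:lo}.

\medskip\noindent\textbf{Step 2: The high frequencies.}
Let $\sqrt N/8<M\leq N$. The Fourier support of $P_Mv\cdot P_{N,j}h$ lies in the
ball with center $\sqrt Nj$ and radius $2M+2\sqrt N\leq18M$. Each point belongs to
$O\big((M/\sqrt N)^3\big)$ of these balls. By Plancherel's theorem and
Cauchy--Schwarz,
\[
\|P_Mv\cdot P_Nh\|_{L^2}^2
\lesssim\Big(\frac{M}{\sqrt N}\Big)^3\sum_j\|P_Mv\cdot P_{N,j}h\|_{L^2}^2
\leq\Big(\frac{M}{\sqrt N}\Big)^3\|P_Mv\|_{L^2}^2\,[h]_N^2.
\]
The product has Fourier support in $|\xi|\leq4N$, and
$\|P_Mv\|_{L^2}\lesssim M^{-a}\|v\|_{H^a}$. Since $a<3/2$, it follows that
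\[
\|v_N^{\mathrm{hi}}\cdot P_Nh\|_{H^b}
\lesssim N^{b-3/4}\sum_{M\leq N}M^{3/2-a}\,\|v\|_{H^a}[h]_N
\lesssim N^{b+3/4-a}\,\|v\|_{H^a}[h]_N.
\]
By \eqref{eq:parameters}, $b+3/4-a=a$. This proves \eqref{eq:hi} and the lemma.
\end{proof}

\end{document}
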